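\documentclass[leqno,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hyp}{\mathbb{H}^\infty}

\begin{document}
\title{A uniformly $\pi/2$-Lipschitz map without fixed points in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every ball in infinite-dimensional hyperbolic space admits a
self-map that has no fixed point and whose iterates all have Lipschitz constant
exactly $\pi/2$. Baillon found such a map in Hilbert space in the 1970s.
Negative curvature increases the constant of his map, and it was recently asked
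whether any bounded convex subset of a CAT($\kappa$) space with $\kappa<0$
carries an example with constant $\pi/2$. Our construction answers this question
and works in every infinite-dimensional Hadamard manifold. It replaces Baillon's
invariant sphere by a horn that narrows forever inside a bounded set. The
narrowing saves slightly more than the curvature costs.
\end{abstract}

\section{Introduction}

A self-map $T$ of a metric space is \textit{uniformly $L$-Lipschitz} if
\[
d(T^np,T^nq)\le L\,d(p,q)\quad\text{for all points }p,q\text{ and all }n\ge1.
\]
For $L=1$ these are the nonexpansive maps. They have fixed points on every
nonempty bounded closed convex subset of a Hilbert space, and more generally of
a complete CAT(0) space \cite{Kirk}. Goebel and Kirk \cite{GK73} discovered that
in uniformly convex Banach spaces fixed points persist when $L$ is a little
larger than $1$. Lifshitz \cite{Lifshitz} showed that $L<\sqrt2$ suffices in
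Hilbert space, and Dhompongsa, Kirk, and Sims \cite{DKS} obtained the same bound
in complete CAT(0) spaces. In the other direction, Baillon \cite{Baillon} (see
also \cite{GK90}) constructed a uniformly $\pi/2$-Lipschitz map without fixed
points in Hilbert space. His constant is at the center of recent work on the
subject, for which we refer to \cite{Cone} and the references there.

One might expect negative curvature to favor fixed points. In the extreme case
of bounded complete $\mathbb R$-trees, they exist whenever $L<2$ \cite{DKS}.
Baillon's example also deteriorates under any amount of negative curvature. If
it is transplanted to a ball of radius $r$ in the infinite-dimensional
hyperbolic space $\Hyp$, its constant becomes $\frac\pi2\cdot\frac{\sinh r}{r}$.
Small balls therefore give examples for every $L>\pi/2$, but no choice of radius
reaches $\pi/2$. The endpoint is left open in \cite{Cone}: does some bounded
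convex subset of a CAT($\kappa$) space with $\kappa<0$ admit a fixed-point-free
map $T$ with $\sup_n\Lip(T^n)=\pi/2$? We prove that the answer is yes.

\begin{center}
\textbf{Theorem:} \textit{Every ball in an infinite-dimensional Hadamard
manifold, and in particular every ball in $\Hyp$, admits a fixed-point-free
self-map $T$ with $\Lip(T^n)=\pi/2$ for all $n\ge1$.}
\end{center}

Rescaling $\Hyp$ gives an example for each $\kappa<0$. The theorem also covers
the complex Hilbert ball with its hyperbolic metric, a classical setting for
fixed point theory \cite{GR}. The maps we construct even satisfy the strict
inequality
\[
\sup_{n\ge1}d(T^np,T^nq)<\frac\pi2\,d(p,q)\quad(p\ne q).
\]
The proof uses only calculus and standard Riemannian geometry, and it does not
depend on any of the fixed point theorems mentioned above.

\section{Preliminaries}

All Hilbert spaces are real, and $|\cdot|$ denotes their norms. A
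\textit{Riemannian manifold} is a connected smooth manifold modeled on a Hilbert
space, with a smooth metric tensor $g$ that induces the topology of each tangent
space \cite{Lang}. We write $\|\cdot\|$ for the norm given by $g$ and $d$ for
the Riemannian distance. Such a manifold is a \textit{Hadamard manifold} if $d$
is complete and CAT(0). Any two points are then joined by a unique minimizing
geodesic, closed balls are convex, and the nearest-point projection onto a
closed convex set is $1$-Lipschitz \cite[Chapter II.2]{BH}. The main example is
\[
\Hyp=\{(t,z)\in\mathbb R\times\ell^2:\ t^2-|z|^2=1,\ t>0\}
\]
with the metric induced by $-dt^2+|dz|^2$. It is complete, and it is CAT($-1$)
because any three of its points lie in a totally geodesic hyperbolic plane.

A Lipschitz curve in a Hilbert space is differentiable almost everywhere. If two
such curves agree on a measurable set of parameters, then their derivatives
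agree almost everywhere on that set. A Lipschitz curve $c$ in a chart of a
Riemannian manifold has length $\int\|\dot c\|$, which is at least the distance
between its endpoints.

Any infinite-dimensional Hilbert space $E$ is isometric to a countable
orthogonal sum of copies of itself. Shifting the summands gives a linear
isometry $S\colon E\to E$ and a unit vector $e$ such that
\begin{equation}\label{shift}
e\perp S(E),\qquad Sx\ne x\ \text{ for all }x\neq0 .
\end{equation}
We fix such $S$ and $e$ throughout.

\section{Construction of a fixed-point-free map}

We work in coordinates $(y,x)\in\ell^2\oplus E$. Over each point $y$ of a small
convex set $K\subset\ell^2$ we place a sphere of radius $R(y)>0$ in $E$. We call
the union of these spheres the \textit{horn}:
\[
\Sigma=\{(y,x):\ y\in K,\ |x|=R(y)\}.
\]
The shift $(y,x)\mapsto(y,Sx)$ preserves $\Sigma$ and has no fixed point there.
The construction has three steps.
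\begin{enumerate}[label=(\alph*)]
\item We choose $R$ so that its slope $a=|\nabla R|$ is small, yet everywhere
much larger than $R$ itself.
\item We extend the shift to a map from the whole space into $\Sigma$. Inside
the horn, its Euclidean stretch is below $\pi/2$ by an amount of order at least
$a^2$.
\item We choose coordinates on the manifold in which curvature increases the
critical stretch by an amount of order $R^2$ only.
\end{enumerate}
By (a), the saving in (b) exceeds the loss in (c).

\subsection{The example of Baillon}

The closest earlier construction is Baillon's map of the unit ball of $E$,
\[
b(x)=\cos\Big(\frac\pi2|x|\Big)\,e+\sin\Big(\frac\pi2|x|\Big)\frac{Sx}{|x|},
\qquad b(0)=e .
\]
It sends the ball into the unit sphere and agrees with $S$ on that sphere. Thus
$b^n=S^{n-1}b$, and a single Lipschitz estimate controls all iterates. Each
radius is wrapped onto a quarter of a great circle, which accounts for the
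constant $\pi/2$. We keep both of these features.

The following observations only motivate our changes and are not used in the
proofs. In a hyperbolic ball of radius $r$ the quarter circle has length
$\frac\pi2\sinh r$, which is too long. In a spherical cap of radius $\alpha$ it
has length $\frac\pi2\sin\alpha$, and there is a relative saving of about
$\alpha^2/6$. Spherical caps are available even in negative curvature, since a
round cone is foliated by the caps centered at its apex. Applying Baillon's map
on every cap gives a constant below $\pi/2$, but it leaves the apex fixed. We
therefore need a shape that looks like a thin cone near each of its points,
lies in a bounded set, and has no apex.

\subsection{Building a radius function with no critical points}

Let
\[
B=\{y=(y_1,y_2,\dots)\in\ell^2:\ |y|\le1,\ y_n\ge0\text{ for all }n\}.
\]
With the abbreviation $y_0=1-|y|^2$, define
\[
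Q(y)=\sum_{n=0}^\infty2^{-n}(y_n-y_{n+1})^2\qquad(y\in\ell^2).
\]
This is a weighted squared displacement of the map $y\mapsto(y_0,y_1,\dots)$, a
variant of Kakutani's fixed-point-free map \cite{Kakutani}. Functions of a
similar kind show that Rolle's theorem fails in Hilbert space
\cite{Ferrer,Shkarin}.

The function $Q$ is a continuous polynomial. It is strictly positive, because
$Q(y)=0$ would force $y_0=y_1=y_2=\cdots$, hence both $y=0$ and $y_0=0$. On $B$
we have $0\le y_n\le1$ for all $n\ge0$, so $Q\le2$ there. At the standard basis
vectors, $Q(e_m)=3\cdot2^{-m}\to0$.

\begin{lemma}\label{lem:Q}
For every $y\in B$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $Q(y)^2/72\le|\nabla Q(y)|\le8\sqrt{Q(y)}$.
\item $y-\tau\nabla Q(y)\in B$ whenever $0\le\tau\le1/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_n=2^{-n}(y_n-y_{n+1})$, so that $|\delta_n|\le2^{-n}$ and
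$\sum_n\delta_n^2\le Q$. Differentiation gives $\nabla Q=2v$, where
\begin{equation}\label{grad}
v_k=\delta_k-\delta_{k-1}-2\delta_0y_k\qquad(k\ge1).
\end{equation}
Hence $|v|\le4\sqrt Q$, which is the upper bound in (a).

For the lower bound, sum \eqref{grad} to obtain
\[
\delta_n=\delta_0\Big(1+2\sum_{k=1}^ny_k\Big)+\sum_{k=1}^nv_k .
\]
The factor multiplying $\delta_0$ is positive and nondecreasing in $n$. Using
this identity at $n$ and at $N$, we find for $0\le n\le N$ that
\[
|\delta_n|\le|\delta_0|\Big(1+2\sum_{k=1}^Ny_k\Big)+\sqrt N|v|
\le|\delta_N|+2\sqrt N|v|\le2^{-N}+\sqrt N\,|\nabla Q| .
\]
Since $Q\le\sum_n|\delta_n|$, it follows for every $N\ge1$ that
\[
Q\le(N+2)2^{-N}+N^{3/2}|\nabla Q|\le\frac6{N^2}+N^2|\nabla Q| .
\]
Choose $N=\lceil4/\sqrt Q\rceil$. Then $6/N^2\le Q/2$ and $N\le6/\sqrt Q$, so
$|\nabla Q|\ge Q^2/72$.

To prove (b), discard the nonpositive terms involving $y_{k-1}$ and $y_{k+1}$
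from $\delta_k-\delta_{k-1}$ in \eqref{grad}. This gives
$v_k\le(2^{-k}+2^{1-k}+2)y_k\le4y_k$, so all coordinates of $y-\tau\nabla Q$ are
nonnegative. Next, differentiating $Q(\lambda y)$ at $\lambda=1$ and using
$\delta_0\le y_0$ gives
\[
\ip{y}{\nabla Q}=2Q-2\delta_0(2-y_0)\ge2Q-4y_0 .
\]
Together with the upper bound in (a), this yields
\[
|y-\tau\nabla Q|^2\le1-(1-8\tau)y_0-4\tau(1-16\tau)Q\le1 .\qedhere
\]
\end{proof}

We now exponentiate $Q$ and rescale it. The result is a function whose slope
dominates its value by an arbitrarily large factor.

\begin{proposition}\label{prop:R}
There is an absolute constant $\Lambda$ with the following property. For
$0<\varepsilon\le1/4$, let
\[
K=\varepsilon B,\qquad
R(y)=\varepsilon^2\exp\Big(-\frac1{Q(y/\varepsilon)}\Big),\qquad
a(y)=|\nabla R(y)| .
\]
Then for all $y\in K$:
\begin{enumerate}[label=(\alph*)]
\item $0<R(y)\le\varepsilon^2$, $a(y)\le\Lambda\varepsilon$, and the Hessian
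$\nabla^2R(y)$ has norm at most $\Lambda$;
\item $R(y)\le72\,\varepsilon\,a(y)$;
\item $y-\tau\nabla R(y)\in K$ whenever $0\le\tau\le1/16$.
\end{enumerate}
Moreover, $R(\varepsilon e_m)\to0$ and $a(\varepsilon e_m)\to0$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Let $h(t)=e^{-1/t}$ and $F=h\circ Q$. On $(0,\infty)$ we have $0<h<1$ and
$0<h'\le4e^{-2}<1$, and $h''$ is bounded. The derivatives of $Q$ are bounded on
$B$, so $\nabla F$ and $\nabla^2F$ are bounded there by some $\Lambda$. Now
\[
\nabla R(y)=\varepsilon\nabla F(y/\varepsilon),\qquad
\nabla^2R(y)=\nabla^2F(y/\varepsilon),
\]
which gives (a). Lemma \ref{lem:Q}(a) shows that
$|\nabla F|=FQ^{-2}|\nabla Q|\ge F/72$ on $B$, which gives (b). Since
$\nabla F=h'(Q)\nabla Q$ with $0<h'<1$, part (c) follows from Lemma
\ref{lem:Q}(b). The last assertion follows from $Q(e_m)\to0$ and
$|\nabla F|\le8\sqrt Q$.
\end{proof}

\subsection{A map into the horn}

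From now on $L=\pi/2$. For $(y,x)\in K\times E$ write $R=R(y)$, $a=a(y)$,
$r=|x|$, and $u=x/r$ when $x\ne0$. Set
\begin{equation}\label{defs}
s=\min\Big\{1,\frac rR\Big\},\qquad
\theta=L\Big(s+\frac{a^2}3(s-s^3)\Big),
\end{equation}
and define $\Phi(y,x)=(Y,X)$ by
\begin{equation}\label{defPhi}
Y=y-\frac{1-s^2}2\,R\,\nabla R(y),\qquad \rho=R(Y),\qquad
X=\rho\,(\cos\theta\;e+\sin\theta\;Su).
\end{equation}
When $x=0$ we have $\theta=0$, and the last formula means $X=\rho e$. The shift
from $y$ to $Y$ slides the inner points toward the narrow end of the horn, as
the spherical caps do in a cone.

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is locally Lipschitz and sends $K\times E$ into $\Sigma$. It has
no fixed point, and $\Phi^n(y,x)=(Y,S^{n-1}X)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:R}(c) gives $Y\in K$, and \eqref{shift} gives
$|X|=\rho=R(Y)$. Thus $\Phi$ takes values in $\Sigma$. On $\Sigma$ we have $s=1$
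and $\theta=\pi/2$, so $\Phi(y,x)=(y,Sx)$ there. This proves the formula for
$\Phi^n$. A fixed point would lie in $\Sigma$ and satisfy $Sx=x\ne0$,
contradicting \eqref{shift}.

The functions $s,\theta,Y,\rho$ are locally Lipschitz, and so is $u$ away from
$x=0$. Where $r<R$ we can write $\sin\theta\;Su=(\sin\theta/s)\,Sx/R$, and
$\sin\theta/s$ extends to a smooth function of $(s,a^2)$. Hence $X$ is also
locally Lipschitz near $x=0$.
\end{proof}

The next estimate is the heart of the construction. It leaves a fixed amount of
room in the $y$-directions and room of order $a^2$ in the $x$-directions. Define
\[
\gamma(y,x)=
\begin{cases}
a(y)^2/10,&|x|<R(y),\\
1/2,&|x|\ge R(y).
\end{cases}
\]

\begin{proposition}\label{prop:speed}
Let $\varepsilon$ be smaller than a suitable absolute constant. If $(y(t),x(t))$
is a Lipschitz curve in $K\times E$ and $(Y(t),X(t))$ is its image under $\Phi$,
then for almost every $t$,
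\begin{equation}\label{speed}
2|\dot Y|^2+|\dot X|^2\le
L^2\Big(\frac{19}{20}|\dot y|^2+\big(1-\gamma(y,x)\big)|\dot x|^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
All constants implicit in $O(\cdot)$ are absolute. We repeatedly use the bounds
$R\le\varepsilon^2$, $a=O(\varepsilon)$, and $\nabla^2R=O(1)$ from Proposition
\ref{prop:R}(a). Put $p=\ip{\nabla R(y)}{\dot y}$, so that $|p|\le a|\dot y|$.

On the set of times where $r\ge R$, the image curve agrees with $(y,R\,Su)$.
Almost everywhere on that set,
\[
2|\dot Y|^2+|\dot X|^2=2|\dot y|^2+p^2+R^2|\dot u|^2
\le(2+a^2)|\dot y|^2+|\dot x|^2 .
\]
This implies \eqref{speed}, since $\frac{19}{20}L^2>2.3$ and $\frac12L^2>1$.

Now consider the times where $0<r<R$. The vectors $e$, $Su$, $S\dot u$ are
mutually orthogonal, so
\begin{equation}\label{split}
|\dot x|^2=\dot r^2+r^2|\dot u|^2,\qquad
|\dot X|^2=\dot\rho^2+\rho^2\dot\theta^2+\rho^2\sin^2\theta\,|\dot u|^2 .
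\end{equation}
Almost everywhere on the set where $r=0$, we have $\dot x=0$,
$\dot r=\dot s=\dot\theta=0$, and $\dot X=\dot\rho e$. Thus \eqref{split} holds
there with the terms in $\dot u$ omitted, and the computation in Claim 2 below
applies there as well. Taylor's formula on the convex set $K$ gives
\begin{equation}\label{rho}
\frac\rho R=1-\frac{1-s^2}2a^2+O(\varepsilon^2a^2).
\end{equation}
By \eqref{split}, it suffices to prove the following two claims.

\medskip
\textit{Claim 1: $\rho^2\sin^2\theta\le L^2(1-a^2/10)\,r^2$.}

By \eqref{defs} and \eqref{rho},
\[
\frac{\rho\,\theta}{Lr}=\frac\rho R\Big(1+\frac{1-s^2}3a^2\Big)
=1-\frac{1-s^2}6a^2+O(\varepsilon^2a^2).
\]
For small $\varepsilon$ we have $a\le1$ and $Ls\le\theta\le2$, and therefore
\[
0\le\frac{\sin\theta}\theta\le1-\frac{\theta^2}8\le1-\frac{s^2}4
\le1-\frac{s^2}6a^2 .
\]
Multiplying the two estimates gives
$\rho\sin\theta/(Lr)\le1-a^2/6+O(\varepsilon^2a^2)$. The claim follows on
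squaring.

\medskip
\textit{Claim 2:
$2|\dot Y|^2+\dot\rho^2+\rho^2\dot\theta^2\le
L^2\big(\frac{19}{20}|\dot y|^2+(1-a^2/10)\,\dot r^2\big)$.}

Introduce the vector $z$ and the error term $\mathcal E$ by
\[
z=s\,\dot r\,\nabla R(y),\qquad
\mathcal E=\varepsilon^2\big(|\dot y|^2+a^2\dot r^2\big).
\]
Differentiating $r=sR$ gives $R\dot s=\dot r-sp$. Hence, by \eqref{defPhi},
\[
\dot Y=\dot y+s(\dot r-sp)\nabla R
-\frac{1-s^2}2\big(p\,\nabla R+R\,\nabla^2R\,\dot y\big)
=\dot y+z+O(\varepsilon^2|\dot y|).
\]
Since also $|\dot\rho|\le\Lambda\varepsilon|\dot Y|$, we obtain
\begin{equation}\label{base}
2|\dot Y|^2+\dot\rho^2=2|\dot y+z|^2+O(\mathcal E).
\end{equation}
The derivative of $a^2$ along the curve is
$2\ip{\nabla R}{\nabla^2R\,\dot y}=O(a|\dot y|)$. Thus \eqref{defs} gives
\[
\frac{R\,\dot\theta}L=(\dot r-sp)\Big(1+\frac{a^2}3-a^2s^2\Big)
+O(\varepsilon^2a|\dot y|).
\]
Multiplying by \eqref{rho}, we get
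\[
\frac{\rho\,\dot\theta}L=\Big(1-\frac{a^2}6-\frac{a^2s^2}2\Big)\dot r-sp
+O\big(\varepsilon^2a^2|\dot r|+\varepsilon^2a|\dot y|\big).
\]
Square this identity. The terms $p^2$, $a^4\dot r^2$, and
$\varepsilon^2a|\dot y||\dot r|$ are all $O(\mathcal E)$. Using
$|z|^2=a^2s^2\dot r^2$ and $\ip{\dot y}{z}=sp\,\dot r$, we arrive at
\begin{equation}\label{radial}
\begin{aligned}
\frac{\rho^2\dot\theta^2}{L^2}
&=\Big(1-\frac{a^2}3\Big)\dot r^2-a^2s^2\dot r^2-2sp\,\dot r+O(\mathcal E)\\
&=\Big(1-\frac{a^2}3\Big)\dot r^2+|\dot y|^2-|\dot y+z|^2+O(\mathcal E).
\end{aligned}
\end{equation}
Finally, $2/L^2=8/\pi^2<5/6$ and
$|\dot y+z|^2\ge\frac12|\dot y|^2-a^2\dot r^2$. Combining \eqref{base} and
\eqref{radial} therefore gives
\begin{align*}
\frac{2|\dot Y|^2+\dot\rho^2+\rho^2\dot\theta^2}{L^2}
&\le\Big(1-\frac{a^2}3\Big)\dot r^2+|\dot y|^2-\frac16|\dot y+z|^2
+O(\mathcal E)\\
&\le\frac{11}{12}|\dot y|^2+\Big(1-\frac{a^2}6\Big)\dot r^2+O(\mathcal E).
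\end{align*}
For small $\varepsilon$ the error is at most
$\frac1{30}(|\dot y|^2+a^2\dot r^2)$, and the claim follows.
\end{proof}

\subsection{The Hadamard manifold and the fixed-point-free map}

It remains to place the horn in a manifold. Fermi coordinates have the accuracy
that Proposition \ref{prop:speed} requires: their error in the $x$-directions is
quadratic in $|x|$, uniformly in $y$.

\begin{lemma}\label{lem:chart}
Let $o$ be a point of an infinite-dimensional Riemannian manifold. There are an
infinite-dimensional Hilbert space $E$, a chart with coordinates
$(y,x)\in\ell^2\oplus E$ centered at $o$, and a constant $c_0$ such that every
tangent vector $(\eta,\xi)$ at a point $(y,x)$ of the chart satisfies
\begin{equation}\label{chart}
\frac{39}{40}|\eta|^2+(1-c_0|x|^2)|\xi|^2\le\|(\eta,\xi)\|^2
\le2|\eta|^2+(1+c_0|x|^2)|\xi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\Hyp$ this is explicit. By homogeneity we may take $o=(1,0)$. Split the
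spatial coordinates as $\ell^2\oplus\ell^2$ and use the parametrization
\[
(y,x)\mapsto\Big(\sqrt{1+|x|^2}\sqrt{1+|y|^2},\ \sqrt{1+|x|^2}\;y,\ x\Big).
\]
In these coordinates,
\[
\|(\eta,\xi)\|^2=(1+|x|^2)\Big(|\eta|^2-\frac{\ip y\eta^2}{1+|y|^2}\Big)
+|\xi|^2-\frac{\ip x\xi^2}{1+|x|^2},
\]
so \eqref{chart} holds near the origin with $c_0=1$.

In general, start from a chart in $\ell^2\oplus E$ in which $g$ is the standard
inner product at $o=(0,0)$. Let $N_y$ be the $g$-orthogonal complement of
$\ell^2\oplus0$ at the point $(y,0)$, and let $P_y\colon E\to N_y$ be the
$g$-orthogonal projection. It is an isomorphism, and
$A_y=P_y(P_y^*P_y)^{-1/2}$ is a linear isometry from $E$ onto $N_y$ that depends
smoothly on $y$. The map $(y,x)\mapsto\exp_{(y,0)}(A_yx)$ has the identity as
its differential at the origin, so it defines a new chart.

Write $G_{11},G_{12},G_{22}$ for the blocks of the metric in this chart. By
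construction,
\[
G_{11}(0,0)=I,\qquad G_{12}(y,0)=0,\qquad G_{22}(y,0)=I .
\]
For fixed $y$, the $x$-coordinates are the restriction to $N_y$ of normal
coordinates centered at $(y,0)$. The first derivatives of the metric vanish at
the center of normal coordinates, so $\partial_xG_{22}(y,0)=0$. The first and
second derivatives of the metric are continuous, hence bounded near the origin.
After shrinking the chart, Taylor's formula gives the operator norm bounds
\[
|G_{11}-I|\le\tfrac1{80},\qquad|G_{12}|\le c_1|x|,\qquad
|G_{22}-I|\le c_1|x|^2
\]
for some constant $c_1$. The mixed term is then at most
$2c_1|x||\eta||\xi|\le\frac1{80}|\eta|^2+80c_1^2|x|^2|\xi|^2$ in absolute value,
and \eqref{chart} follows.
\end{proof}

We can now prove the theorem in its precise form.

\begin{theorem}\label{main}
Let $M$ be an infinite-dimensional Hadamard manifold, and let $C\subseteq M$
have nonempty interior. There is a map $T\colon C\to C$ without fixed points
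such that
\[
\sup_{n\ge1}d(T^np,T^nq)<\frac\pi2\,d(p,q)\quad\text{for all distinct }p,q\in C,
\]
and $\Lip(T^n)=\pi/2$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Take the chart of Lemma \ref{lem:chart} at an interior point $o$ of $C$. Let $D$
be a closed metric ball about $o$, contained in $C$ and in the chart, on which
$c_0|x|^2\le1/8$. Choose $\varepsilon$ so small that Proposition
\ref{prop:speed} applies, that $a\le1/2$ on $K$, and that the solid horn
$\{(y,x):y\in K,\ |x|\le R(y)\}$ lies in $D$.

After decreasing $\varepsilon$ further, we claim that for all $y\in K$ and all
$x$ with $c_0|x|^2\le1/8$,
\begin{equation}\label{absorb}
c_0|x|^2\le\frac{\gamma(y,x)}4,\qquad
c_0\rho^2\le\min\Big\{\frac{\gamma(y,x)}4,\frac1{100}\Big\}.
\end{equation}
If $|x|\ge R(y)$, this is immediate from $\gamma=1/2$ and $\rho\le\varepsilon^2$.
If $|x|<R(y)$, then \eqref{rho} and Proposition \ref{prop:R}(b) show that both
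$|x|$ and $\rho$ are at most $2R(y)\le144\,\varepsilon\,a(y)$, while
$\gamma=a(y)^2/10$. So \eqref{absorb} holds for small $\varepsilon$. This is the
point where the slope of the horn pays for the curvature.

Let $\pi_D\colon M\to D$ and $\pi_K\colon\ell^2\to K$ be the nearest-point
projections, taken in $M$ and in $\ell^2$ respectively. For $p\in C$ define
\[
Tp=\Phi(\pi_Ky,\,x),\qquad\text{where }(y,x)=\pi_Dp .
\]
Then $T$ maps $C$ into $\Sigma\subseteq D\subseteq C$ and agrees with $\Phi$ on
$\Sigma$. By Lemma \ref{lem:Phi}, it has no fixed point and
$T^np=\Phi^n(\pi_Ky,x)$.

Let $p\ne q$ be points of $C$. If $\pi_Dp=\pi_Dq$, there is nothing to prove.
Otherwise let $c(t)=(y(t),x(t))$ be the unit-speed geodesic from $\pi_Dp$ to
$\pi_Dq$. It lies in $D$ and has length at most $d(p,q)$. The curve
$\pi_Ky(t)$ is Lipschitz, with speed at most $|\dot y|$. We have
$T^nc=(Y,S^{n-1}X)$, where $Y,X,\rho,\gamma,a$ are all evaluated at
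$(\pi_Ky,x)$. Since $S$ is a linear isometry, \eqref{chart}, \eqref{speed}, and
\eqref{absorb} give, almost everywhere,
\[
\Big\|\frac d{dt}T^nc\Big\|^2
\le(1+c_0\rho^2)\big(2|\dot Y|^2+|\dot X|^2\big)
\le L^2\Big(\frac{24}{25}|\dot y|^2+\Big(1-\frac{3\gamma}4\Big)|\dot x|^2\Big).
\]
On the other hand, \eqref{chart} and \eqref{absorb} give
\[
1=\|\dot c\|^2\ge\frac{39}{40}|\dot y|^2+\Big(1-\frac\gamma4\Big)|\dot x|^2 .
\]
Because $a^2/20\le\min\{\gamma/2,\,1/80\}$, comparing coefficients yields
\[
\Big\|\frac d{dt}T^nc\Big\|^2\le L^2\Big(1-\frac{a^2}{20}\Big).
\]
The right side does not depend on $n$, and $a>0$ on $K$ by Proposition
\ref{prop:R}(b). Integrating along $c$, we conclude that
\[
\sup_{n\ge1}d(T^np,T^nq)\le L\int\sqrt{1-a^2/20}\;dt<L\,d(p,q).
\]

It remains to show that $\Lip(T^n)\ge L$. Fix a unit vector $u\in E$, put
$R_m=R(\varepsilon e_m)$, and consider the segment
$t\mapsto(\varepsilon e_m,tu)$, $0\le t\le R_m$, which lies in $C$. As
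$m\to\infty$, both $R_m$ and $a(\varepsilon e_m)$ tend to $0$. By \eqref{chart}
the segment has length $(1+o(1))R_m$. Along it, $\theta$ runs from $0$ to $L$,
and $\rho=(1+o(1))R_m$ by \eqref{rho}. By \eqref{split} and \eqref{chart}, its
image under $T^n$ has length at least $(1-o(1))LR_m$. Letting $m\to\infty$
completes the proof.
\end{proof}

Taking $M$ to be $\Hyp$ with its distance multiplied by $1/\sqrt{-\kappa}$
answers the question from \cite{Cone}.

\begin{corollary}
For every $\kappa<0$ there is a complete CAT($\kappa$) space in which every
closed ball of positive radius admits a fixed-point-free self-map $T$ with
$\sup_n\Lip(T^n)=\pi/2$.
\end{corollary}

Infinite dimensionality cannot be dropped from Theorem \ref{main}. A closed ball
in a finite-dimensional Hadamard manifold is homeomorphic to a Euclidean ball,
so Brouwer's theorem gives a fixed point for every continuous self-map.

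\section{Declaration of AI Use}

The construction, the proofs, and the text of this paper were produced by an AI
system. They have not been checked by a proof assistant.

\small
\begin{thebibliography}{99}

\bibitem{Baillon}
J.-B. Baillon, Quelques aspects de la th\'eorie des points fixes dans les
espaces de Banach I, \textit{S\'eminaire d'Analyse Fonctionnelle 1978--1979},
\'Ecole Polytechnique, Palaiseau, 1979.

\bibitem{BH}
M. R. Bridson and A. Haefliger, \textit{Metric Spaces of Non-Positive
Curvature}, Springer, 1999.

\bibitem{DKS}
S. Dhompongsa, W. A. Kirk, and B. Sims, Fixed points of uniformly Lipschitzian
mappings, \textit{Nonlinear Anal.} 65 (2006), 762--772.

\bibitem{Ferrer}
J. Ferrer, Rolle's theorem fails in $\ell_2$, \textit{Amer. Math. Monthly} 103
(1996), 161--165.

\bibitem{GK73}
K. Goebel and W. A. Kirk, A fixed point theorem for transformations whose
iterates have uniform Lipschitz constant, \textit{Studia Math.} 47 (1973),
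135--140.

\bibitem{GK90}
K. Goebel and W. A. Kirk, \textit{Topics in Metric Fixed Point Theory},
Cambridge University Press, 1990.

\bibitem{GR}
K. Goebel and S. Reich, \textit{Uniform Convexity, Hyperbolic Geometry, and
Nonexpansive Mappings}, Marcel Dekker, 1984.

\bibitem{Kakutani}
S. Kakutani, Topological properties of the unit sphere of a Hilbert space,
\textit{Proc. Imp. Acad. Tokyo} 19 (1943), 269--271.

\bibitem{Kirk}
W. A. Kirk, Geodesic geometry and fixed point theory, in \textit{Seminar of
Mathematical Analysis (Malaga/Seville, 2002/2003)}, Universidad de Sevilla,
2003, 195--225.

\bibitem{Lang}
S. Lang, \textit{Fundamentals of Differential Geometry}, Springer, 1999.

\bibitem{Lifshitz}
E. A. Lifshitz, Fixed point theorems for operators in strongly convex spaces,
\textit{Voronezh. Gos. Univ. Trudy Mat. Fak.} 16 (1975), 23--28 (in Russian).

\bibitem{Shkarin}
S. A. Shkarin, On Rolle's theorem in infinite-dimensional Banach spaces,
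\textit{Math. Notes} 51 (1992), 311--317.

\bibitem{Cone}
\textit{Uniformly Lipschitzian mappings on CAT($\kappa$) spaces via the
Euclidean cone}, preprint, arXiv:2612.17037, 2026.

\end{thebibliography}
\end{document}
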